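\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Cereceda's conjecture with few extra colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a $d$-degenerate graph on $n$ vertices and let $k\ge d+2$. Cereceda conjectured that any two proper $k$-colourings of $G$ are joined by a sequence of $O(n^2)$ single-vertex recolourings. Bousquet and Heinrich proved this for $k\ge\frac32(d+1)$, and gave the bound $O(n^{\lceil (d+1)/a\rceil})$ for $k=d+1+a$.

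We prove the conjecture for all $k\ge d+\sqrt d+3$, and show that $n^{1+o(1)}$ steps suffice when $k\ge d+\sqrt{2d}+3$. More generally, we lower the exponent from about $d/a$ to about $2d/a^2$. For $k=d+2$ and $d\ge2$ we obtain $O(n^d\log n)$, which is the conjecture for $2$-degenerate graphs up to a logarithmic factor. We also show that, for graphs of maximum degree $n^{o(1)}$, the bound $n^{1+o(1)}$ holds as soon as $k\ge d+3$. This number of colours is best possible.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution has to be turned into another by elementary changes, each of which produces a solution. The solutions and the changes form a graph, and the basic questions are whether this graph is connected and how large its diameter is. We refer to the surveys~\cite{Heuvel,Nishimura} for background. This paper is about the diameter in the case of graph colouring.

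\paragraph{Graph recolouring.}
All colourings are proper, and $n$ is the number of vertices of the graph $G=(V,E)$. The \emph{$k$-reconfiguration graph} $\cG(G,k)$ has one vertex for each $k$-colouring of $G$, and an edge between any two colourings that differ on a single vertex. The graph $G$ is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. In that case $\cG(G,k)$ is connected for $k\ge d+2$~\cite{CHJ08,DFFV}. Cereceda~\cite{Cereceda} conjectured that its diameter is then at most $C_d n^2$, which would be tight for $k=d+2$, already on paths~\cite{BJLPP}. Bartier et al.~\cite{Bartier} conjectured that the diameter is linear for $k\ge d+3$. Both conjectures are open for every $d\ge2$ (see~\cite{CWY}).

Bousquet and Perarnau~\cite{BP} proved that the diameter is linear for $k\ge2d+2$. With fewer colours, the best general bound is due to Bousquet and Heinrich~\cite{BH}: if $k=d+1+a$ with $a\ge1$, then the diameter is $O(n^{\lceil (d+1)/a\rceil})$. This is $O(n^{d+1})$ for $k=d+2$, and it is quadratic for $k\ge\frac32(d+1)$.

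More is known under stronger hypotheses. Cereceda's conjecture holds for chordal graphs~\cite{BJLPP}, and also when degeneracy is replaced by treewidth~\cite{BB}. Chordal graphs have linear diameter for $k\ge2d+1$~\cite{WL}, and for $k\ge d+4$ if their maximum degree is bounded~\cite{BoBa}. If the maximum average degree is at most $d+1-\eps$, then the diameter is $n(\log n)^{O(1)}$ for $k\ge d+2$~\cite{Feghali}, and the exponent of the logarithm was recently improved in~\cite{ZL}. These last two results rely on a partition into $O(\log n)$ layers, which a $d$-degenerate graph need not have.

\paragraph{Our results.}
Throughout the paper, implicit constants may depend on the number of colours and on $\eps$, but not on the graph. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $a\ge1$, $k=d+1+a$ and $\eps>0$. For every $d$-degenerate graph $G$, the diameter of $\cG(G,k)$ is:
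\begin{itemize}
\item $O(n^{1+\eps})$ if $a\ge2$ and $2d\le a^2-3a+4$,
\item $O(n^{e+\eps})$ with $e=\dfrac{d+2a-3}{1+\binom a2}$, if $a\ge2$ and $2d>a^2-3a+4$,
\item $O(n^d\log n)$ if $a=1$.
\end{itemize}
\end{theorem}

We have $e<2$ exactly when $d\le a^2-3a+4$. Since $a^2-3a+4\ge(a-2)^2$, we obtain:

\begin{corollary}\label{cor:main}
Let $G$ be $d$-degenerate with $d\ge2$. The diameter of $\cG(G,k)$ is $o(n^2)$ if $k\ge d+\sqrt d+3$, and is at most $n^{1+o(1)}$ if $k\ge d+\sqrt{2d}+3$.
\end{corollary}

So Cereceda's conjecture holds with about $\sqrt d$ extra colours, where about $d/2$ were needed before. (The constant can be taken to depend on $d$ only, since~\cite{BP} covers all $k\ge2d+2$.) For $k=(1+\eta)d$ with $\eta$ fixed and $d$ large, the exponent drops from about $1/\eta$ to $1+o(1)$. For $2$-degenerate graphs we get $O(n^2\log n)$ with four colours and $O(n^{3/2+\eps})$ with five, in place of $O(n^3)$ and $O(n^2)$. For planar graphs with seven colours we get $O(n^5\log n)$ in place of $O(n^6)$. Our constants grow much faster with $d$ than those of~\cite{BH}, and we do not optimise them.

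When there is no vertex of very large degree, one colour more than $d+2$ is enough.

\begin{theorem}\label{thm:degree}
For all $k\ge d+3$ and $\eps>0$ there is a constant $R$ with the following property. If $G$ is $d$-degenerate and has maximum degree at most $\Delta$, where $\Delta\ge2$, then $\cG(G,k)$ has diameter at most $2\Delta^R n^{1+\eps}$.
\end{theorem}

For graphs with $\Delta=n^{o(1)}$, this is the conjecture of Bartier et al.\ up to a factor $n^{o(1)}$. The quadratic lower bound of~\cite{BJLPP} shows that $d+3$ cannot be replaced by $d+2$. Taking $\eps=1/2$, we also see that Cereceda's conjecture holds for $k\ge d+3$ and $\Delta\le n^{1/(2R)}$. Figure~\ref{fig:summary} compares the bounds.

\begin{figure}
\centering
\def\arraystretch{1.3}
\begin{tabular}{|l|c|c|}
\hline
Number of colours & Bound of~\cite{BH} & This paper\\
\hline
$k=d+2$ & $O(n^{d+1})$ & $O(n^d\log n)$\\
$k=d+3$ & $O(n^{\lceil (d+1)/2\rceil})$ & $n^{(d+1)/2+o(1)}$\\
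$k=d+4$ & $O(n^{\lceil (d+1)/3\rceil})$ & $n^{(d+3)/4+o(1)}$\\
$k=d+\lceil\sqrt d\,\rceil+3$ & $n^{O(\sqrt d)}$ & $o(n^2)$\\
$k=d+\lceil\sqrt{2d}\,\rceil+3$ & $n^{O(\sqrt d)}$ & $n^{1+o(1)}$\\
$k=d+3$ and $\Delta=n^{o(1)}$ & $O(n^{\lceil (d+1)/2\rceil})$ & $n^{1+o(1)}$\\
\hline
\end{tabular}
\caption{Upper bounds on the diameter of $\cG(G,k)$ for $d$-degenerate graphs, $d\ge2$.}
\label{fig:summary}
\end{figure}

We build on the method of Bousquet and Heinrich~\cite{BH}. From them we take the passage to list colourings and the induction that sets aside \emph{full} colours, that is, colours seen by every remaining vertex on an earlier neighbour. The main new ingredient is Lemma~\ref{lem:cut}, which confines this induction to a small part of the graph at the price of a single colour. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, except for a bound on four colours, which is the subject of Section~\ref{sec:four}. Theorem~\ref{thm:degree} is proved in Section~\ref{sec:degree}.

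\paragraph{Further work and open problems.}
We do not prove Cereceda's conjecture in full. It remains open for $k=d+2$, even though only a logarithm is missing when $d=2$. For $k=d+3$, the natural next step is the following.

\begin{question}
Does Theorem~\ref{thm:degree} hold with a constant in place of $\Delta^R$?
\end{question}

Our proof uses the maximum degree only to bound the size of balls. The proof of Theorem~\ref{thm:main} uses balls that only grow forwards in the degeneracy ordering, and these are small on average in every degenerate graph. However, an edge may lead from the boundary of such a ball back to its centre, and this breaks the proof of Claim~\ref{clm:exchange} below.

\begin{question}
Can $n^{1+o(1)}$ be replaced by $O(n)$ in Corollary~\ref{cor:main}?
\end{question}

\section{Cereceda's conjecture with few extra colours}\label{sec:main}

We begin with an outline. Fix a set $S$ of colours. Two colourings that do not use $S$ can be joined by solving one problem with $|S|$ fewer colours. The difficulty is therefore to remove $S$ from a given colouring. Doing so one vertex at a time, and recolouring the rest of the graph each time, costs a factor $n$. We instead remove $S$ from a whole block of vertices while changing only a bounded neighbourhood of the block. This is possible when the neighbourhood is coloured greedily, and it costs one colour on the boundary of the neighbourhood. The block is itself cut into smaller blocks, which are treated in the same way. Their neighbourhoods have smaller radius and stay away from the previous boundary, so the losses at different scales do not add up.

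An \emph{instance} consists of a graph $G$, a linear order on its vertices, and a list $L(v)$ of colours for each vertex $v$. The \emph{parents} of $v$ are its earlier neighbours, and its \emph{children} are its later neighbours. (Our order is the reverse of that in~\cite{BH}.) We write $P(v)$ for the set of parents. The instance is \emph{$a$-feasible at $v$} if
\[
|L(v)|\ge|P(v)|+a+1,
\]
and \emph{$a$-feasible} if this holds at every vertex. It \emph{has $q$ colours} if all lists lie in a given palette of size $q$. A colouring of an instance is a proper colouring from the lists. We write $\dist(\varphi,\psi)$ for the least number of single-vertex recolourings that lead from $\varphi$ to $\psi$ through such colourings. Let $f_a(n,q)$ be the largest such distance over all $a$-feasible instances with at most $n$ vertices and $q$ colours. Note that $f_a(n,q)=0$ for $q\le a$, since the graph is then empty.

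\begin{theorem}\label{thm:list}
Let $a\ge1$, $\eps>0$ and $A_a=1+\binom a2$. Then $f_a(n,q)$ is:
\begin{itemize}
\item $O(n^{1+\eps})$ if $a\ge2$ and $q\le A_a+2$,
\item $O(n^{(q+a-4)/A_a+\eps})$ if $a\ge2$ and $q>A_a+2$,
\item $O(n^{q-2}\log n)$ if $a=1$ and $q\ge4$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order $G$ so that each vertex has at most $d$ parents, and give each vertex the list $[k]$. This instance is $a$-feasible and has $q=d+1+a$ colours. The condition $q\le A_a+2$ is equivalent to $2d\le a^2-3a+4$, and $q+a-4=d+2a-3$. Apply Theorem~\ref{thm:list}.
\end{proof}

We prove Theorem~\ref{thm:list} by induction on $q$, starting from the next two lemmas. We only need the first for $a=2$. The second is proved in Section~\ref{sec:four}, using nothing from the present section except the definitions and Remarks~\ref{rem:greedy} and~\ref{rem:freeze}.

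\begin{lemma}[Bousquet and Heinrich~\cite{BH}]\label{lem:linear}
If $q\le2a$, then $f_a(n,q)\le qn$.
\end{lemma}

\begin{lemma}\label{lem:four}
We have $f_1(n,4)=O(n^2\log n)$.
\end{lemma}

A \emph{preference order} is a linear order on the palette. Unless stated otherwise, the palette is $[q]$ with its natural order. A colouring $\varphi$ is \emph{greedy at $v$} if every colour of $L(v)$ that precedes $\varphi(v)$ appears on a parent of $v$. A $0$-feasible instance has exactly one colouring that is greedy at every vertex, its \emph{greedy colouring}. A colouring \emph{avoids} a set $S$ of colours on $U$ if no vertex of $U$ has a colour in $S$.

\begin{remark}\label{rem:greedy}
Suppose that the instance is $a$-feasible at $v$ and that $\varphi$ is greedy at $v$.
\begin{enumerate}[label=(\roman*)]
\item The colour $\varphi(v)$ is among the first $|P(v)|+1$ colours of $L(v)$. Hence it is not one of the last $a$ colours of the palette.
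\item Let $S$ be an initial segment of the palette, let $K=\varphi^{-1}(S)$, and suppose that $v\notin K$. Every colour of $S\cap L(v)$ appears on a parent of $v$ in $K$. Hence, after deleting $K$ from the graph and $S$ from the lists, the instance is still $a$-feasible at $v$, and $\varphi$ is still greedy at $v$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:freeze}
For a colouring $\varphi$ and a set $Z\subseteq V$, let $I(Z,\varphi)$ be the instance on $G[Z]$ with lists $L(v)\setminus\varphi(N(v)\setminus Z)$. We say that it is obtained by \emph{freezing} $V\setminus Z$. We identify its colourings with the colourings of $G$ that agree with $\varphi$ outside $Z$. Its recolouring sequences are then recolouring sequences of $G$.

Suppose that $v\in Z$ has no child outside $Z$. Then each colour deleted from $L(v)$ is the colour of a deleted parent. So $a$-feasibility at $v$ is preserved, and a colouring of $I(Z,\varphi)$ is greedy at $v$ if and only if it is greedy at $v$ in $G$. If $Z$ is a final segment of the vertex order, this applies to every $v\in Z$.
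\end{remark}

The next lemma is the full-colour argument of~\cite{BH}, in the form that we need. Similar forms appear in~\cite{Feghali,ZL}.

\begin{lemma}\label{lem:exchange}
Consider an $a$-feasible instance with at most $n$ vertices and $q$ colours, and a set $S$ of $m$ colours. Suppose that $\psi$ avoids $S$, and that $\varphi$ avoids $S$ except possibly on the first vertex. Then $\dist(\varphi,\psi)\le f_a(n,q-m)+2n$.
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ avoids $S$. Let $\gamma$ be the greedy colouring for a preference order that starts with $S$, and let $K=\gamma^{-1}(S)$. In both $\varphi$ and $\psi$, give the vertices of $K$ their colours in $\gamma$, one at a time. These steps are valid because $\gamma$ is proper and no other vertex uses $S$. By Remark~\ref{rem:greedy}(ii), deleting $K$ and $S$ leaves an $a$-feasible instance with $q-m$ colours. So the two resulting colourings are at distance at most $f_a(n,q-m)$.

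Suppose now that the first vertex $x$ has $\varphi(x)\in S$. Recolouring $x$ with $\varphi(x)$ in $\psi$ gives a proper colouring $\psi'$. Freeze $x$ and apply the first case to $\varphi$ and $\psi'$. This gives $\dist(\varphi,\psi)\le f_a(n,q-m)+2(n-1)+1$.
\end{proof}

We now show how to isolate a part of the graph. Freezing everything outside a ball does not work, since a vertex may have frozen children of many colours. We freeze the colour classes one after the other instead, in order of preference, as the distance grows.

\begin{lemma}\label{lem:cut}
Let $\varphi$ be a colouring of an instance with palette $[q]$. Let $\rho\colon V\to\mathbb Z\cup\{\infty\}$ satisfy $\rho(u)\le\rho(v)+1$ whenever $u$ is a child of $v$. Put
\[
Z=\{v:\rho(v)<2\varphi(v)\},\qquad\text{so that}\qquad\{v:\rho(v)\le1\}\subseteq Z\subseteq\{v:\rho(v)<2q\}.
\]
Let $v\in Z$ and $c_v=\lceil\rho(v)/2\rceil$.
\begin{enumerate}[label=(\roman*)]
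\item Every child of $v$ outside $Z$ has colour at most $c_v$. If $\rho(v)\le0$, there is no such child.
\item If $\varphi$ is greedy at $v$, then every colour of $L(v)$ smaller than $c_v$ appears on a parent of $v$ outside~$Z$.
\item Suppose that the instance is $a$-feasible at $v$, and that $\rho(v)\le0$ or $\varphi$ is greedy at $v$. Then $I(Z,\varphi)$ is $(a-1)$-feasible at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A child $u\notin Z$ satisfies $2\varphi(u)\le\rho(u)\le\rho(v)+1$, which gives (i).

For (ii), let $c\in L(v)$ with $c<c_v$. Then $2c\le\rho(v)-1<2\varphi(v)$, so $c<\varphi(v)$ and some parent $p$ of $v$ has colour $c$. As $\rho(p)\ge\rho(v)-1\ge2c$, we have $p\notin Z$.

By (i) and (ii), every colour deleted from $L(v)$, except possibly $c_v$, is the colour of a deleted parent. This gives (iii).
\end{proof}

For the next lemma, fix $a\ge2$, $q>a$, and an $a$-feasible instance with $n$ vertices and palette $[q]$. Let $m=a-1$, and let $S$ consist of the last $m$ colours. For $X\subseteq V$, let $D^r(X)$ be the set of vertices that can be reached from $X$ in at most $r$ steps, each going from a parent to a child.

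Fix an integer $\ell\ge1$ and put $r_i=2q(i+1)$ for $0\le i\le\ell$. The \emph{weight} of $X$ is $w(X)=\sum_{x\in X}|D^{r_\ell}(\{x\})|$. Every vertex has fewer than $q$ parents, so it lies in at most $q^{r_\ell+1}$ of the sets $D^{r_\ell}(\{x\})$. Thus
\begin{equation}\label{eq:weight}
|D^{r_\ell}(X)|\le w(X)\qquad\text{and}\qquad w(V)\le q^{r_\ell+1}n.
\end{equation}
A \emph{$b$-block} is a non-empty interval of the vertex order that is a single vertex or has weight at most~$b$. Every interval $X$ can be partitioned into at most $2w(X)/b+1$ such blocks. Indeed, in a partition with as few parts as possible, any two consecutive parts have total weight more than $b$.

Finally, let $g(x)=Cx^{1+\theta}$, where $C>0$ and $\theta\ge0$ are such that
\begin{equation}\label{eq:g}
f_m(x,q-m)+2x\le g(x)\qquad\text{for all }x\ge1.
\end{equation}

\begin{lemma}\label{lem:block}
Let $t\ge1$, let $0\le i\le\ell$, and let $X$ be a $t^i$-block. Let $\varphi$ be a colouring that is greedy at every vertex of $D^{r_i}(X)\setminus X$. Then there is a colouring $\varphi'$ that avoids $S$ on $D^{r_i}(X)$, agrees with $\varphi$ elsewhere, and satisfies
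\[
\dist(\varphi,\varphi')\le(3ti+1)\,g(w(X)).
\]
\end{lemma}

\begin{proof}
We use induction on $i$. If $i=0$, then $X$ is a single vertex. Put $r=0$ if $X$ is a single vertex, and $r=r_{i-1}$ otherwise. Apply Lemma~\ref{lem:cut} with $\rho(v)=\min\{s:v\in D^s(X)\}-r$. We obtain a set $Z$ with
\[
D^{r+1}(X)\subseteq Z\subseteq D^{r_i}(X)
\]
such that $I(Z,\varphi)$ is $m$-feasible. We have $|Z|\le w(X)$ by~\eqref{eq:weight}. Since $X$ is an interval, it is an initial segment of $Z$. By Remark~\ref{rem:greedy}(i), $\varphi$ avoids $S$ on $D^{r_i}(X)\setminus X$, and the greedy colouring of $I(Z,\varphi)$ avoids $S$ on $Z$. We take this greedy colouring as $\varphi'$, and it remains to bound the distance.

If $X$ is a single vertex, then Lemma~\ref{lem:exchange} in $I(Z,\varphi)$ gives $\dist(\varphi,\varphi')\le g(w(X))$.

Otherwise, partition $X$ into $t^{i-1}$-blocks $X_1,\dots,X_p$, in this order, with $p\le2t+1\le3t$. For $1\le j\le p$ let $Z_j=Z\setminus(X_1\cup\dots\cup X_{j-1})$. This is a final segment of $Z$, so $I(Z_j,\varphi)$ is $m$-feasible. Let $\varphi_j$ be its greedy colouring, which avoids $S$ on $Z_j$. Put also $Z_{p+1}=Z\setminus X$ and $\varphi_{p+1}=\varphi$. Since $\varphi_1=\varphi'$, it suffices to go from $\varphi_{j+1}$ to $\varphi_j$ for each $j$.

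The colouring $\varphi_{j+1}$ is greedy in $G$ at every vertex $v\in D^r(X_j)\setminus X_j$. For $j=p$ this follows from the hypothesis on $\varphi$. For $j<p$ it follows from Remark~\ref{rem:freeze}, because $v$ and all its children lie in $Z_{j+1}$. We may therefore apply the induction hypothesis to $X_j$ and $\varphi_{j+1}$ in the original $a$-feasible instance. In at most $(3t(i-1)+1)\,g(w(X_j))$ steps, we reach a colouring $\psi$ that avoids $S$ on $D^r(X_j)$ and agrees with $\varphi_{j+1}$ elsewhere.

As $X_j\subseteq D^r(X_j)\subseteq Z_j$, the colouring $\psi$ agrees with $\varphi$ outside $Z_j$ and avoids $S$ on $Z_j$. Lemma~\ref{lem:exchange} in $I(Z_j,\varphi)$ gives $\dist(\psi,\varphi_j)\le g(w(X))$. Since $\sum_j g(w(X_j))\le g(w(X))$, the total number of steps is at most
\[
(3t(i-1)+1)\,g(w(X))+3t\,g(w(X))=(3ti+1)\,g(w(X)).\qedhere
\]
\end{proof}

We turn this into a recursion on exponents. Let $\theta_a(q)$ be the infimum of the numbers $\theta\ge0$ such that $f_a(n,q)=O(n^{1+\theta})$. The first part of the next lemma is the recursion of~\cite{BH}. It shows in particular that $\theta_a(q)$ is finite, since $f_a\le f_1$.

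\begin{lemma}\label{lem:recursion}
For $q\ge2$ we have $f_1(n,q)\le2n\,(f_1(n,q-1)+2n)$. For $a\ge2$, $q>a$ and $0\le\delta\le1$ we have
\[
\theta_a(q)\le\max\bigl\{\delta+\theta_a(q-a+1),\ (1-\delta)\,\theta_{a-1}(q-a+1)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be a colouring of an $a$-feasible instance with at most $n$ vertices and palette $[q]$. Given a partition of $V$ into intervals $X_1,\dots,X_p$, in this order, let $\alpha_j$ agree with $\alpha$ on $X_1\cup\dots\cup X_{j-1}$ and be greedy at all other vertices. Then $\alpha_{p+1}=\alpha$, while $\alpha_1$ does not depend on $\alpha$. So twice any bound on $\sum_j\dist(\alpha_{j+1},\alpha_j)$ is a bound on the diameter. Let $I_j$ be the $a$-feasible instance $I(X_j\cup\dots\cup X_p,\alpha)$.

For $a=1$, take single vertices as intervals. Lemma~\ref{lem:exchange} in $I_j$ with $S=\{q\}$ gives $\dist(\alpha_{j+1},\alpha_j)\le f_1(n,q-1)+2n$, and the first statement follows.

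For $a\ge2$, we use the notation of Lemma~\ref{lem:block}. Fix $\ell\ge1$ and $\theta>\theta_m(q-m)$, and choose $C$ so that~\eqref{eq:g} holds. Put $b=n^{1-\delta}$ and $t=b^{1/\ell}$. By~\eqref{eq:weight}, we can take the $X_j$ to be $b$-blocks with $p=O(n^\delta)$.

If $X_j$ is a single vertex, then Lemma~\ref{lem:exchange} in $I_j$ gives $\dist(\alpha_{j+1},\alpha_j)\le f_a(n,q-m)+2n$. Otherwise we first apply Lemma~\ref{lem:block} to $X_j$ and $\alpha_{j+1}$, with $i=\ell$. This takes at most $(3t\ell+1)Cb^\theta w(X_j)$ steps and produces a colouring of $I_j$ that avoids $S$. We then apply Lemma~\ref{lem:exchange} in $I_j$ as before. Summing over $j$ and using~\eqref{eq:weight}, we get
\[
f_a(n,q)=O\Bigl(n^\delta\bigl(f_a(n,q-m)+n\bigr)+n^{1+1/\ell+(1-\delta)\theta}\Bigr).
\]
The second statement follows, since $\ell$ can be arbitrarily large and $\theta$ arbitrarily close to $\theta_m(q-m)$.
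\end{proof}

It remains to solve the recursion.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The third point follows from Lemma~\ref{lem:four} and the first part of Lemma~\ref{lem:recursion}. In particular $\theta_1(q)\le q-3$ for $q\ge4$.

Let $a\ge2$, $m=a-1$ and $u=q-A_a-2$. The first two points say that
\[
\theta_a(q)=0\ \text{ if }u\le0,\qquad\theta_a(q)\le\frac{u+a-2}{A_a}\ \text{ if }u\ge1.
\]
We prove this by induction on $q$, for all $a\ge2$ at once. The case $q\le a$ is trivial. Since $A_a=A_{a-1}+m$, the pair $(a-1,q-m)$ has the same value of $u$ as $(a,q)$, while the pair $(a,q-m)$ has the value $u-m$.

Suppose that $u\le0$. If $a=2$, then $q\le4$ and Lemma~\ref{lem:linear} applies. If $a\ge3$, we use Lemma~\ref{lem:recursion} with $\delta=0$, and both terms vanish by induction.

Suppose that $u\ge1$, and use Lemma~\ref{lem:recursion} with $\delta=m/A_a$. By induction, the first term equals $(a-1)/A_a$ if $u\le m$, and is at most $(u+a-2)/A_a$ if $u>m$. In both cases it is at most $(u+a-2)/A_a$. For the second term, we have
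\[
\theta_{a-1}(q-m)\le\frac{u+a-2}{A_{a-1}}.
\]
This holds by induction if $a\ge3$, and it reads $\theta_1(u+3)\le u$ if $a=2$. Multiplying by $1-\delta=A_{a-1}/A_a$ completes the proof.
\end{proof}

\section{Four colours}\label{sec:four}

In this section we prove Lemma~\ref{lem:four}. The main step is to join two greedy colourings, for different preference orders, in $O(n\log n)$ steps. Deleting the first colour class of either colouring leaves a forest with three colours. On such a forest, the cost of recolouring is governed by a height function. We will construct an intermediate colouring whose heights are small in both forests at once.

Consider a $1$-feasible instance with palette $\mathbb Z_3$. Every vertex has at most one parent, so the graph is a rooted forest. The roots have lists of size at least two, and all other lists equal $\mathbb Z_3$. The \emph{height} $h_\varphi\colon V\to\mathbb Z$ of a colouring $\varphi$ is $0$ on the roots. If $v$ has parent $p$, then $h_\varphi(v)-h_\varphi(p)$ is the element of $\{-1,1\}$ congruent to $\varphi(v)-\varphi(p)$ modulo $3$. Heights are a standard tool for $3$-colourings; see for instance~\cite{CHJ11}.

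\begin{lemma}\label{lem:height}
Any two colourings $\varphi,\psi$ of a $1$-feasible instance with palette $\mathbb Z_3$ satisfy
\[
\dist(\varphi,\psi)\le2n+\frac12\sum_v\bigl(|h_\varphi(v)|+|h_\psi(v)|\bigr).
\]
\end{lemma}

\begin{proof}
Let $v$ maximise $|h_\varphi(v)|$, and suppose that this value is at least $2$. Then $v$ is not a root, and all its neighbours have the same height, hence the same colour. Recolouring $v$ with the third colour decreases $|h_\varphi(v)|$ by $2$ and changes no other height. We repeat this, in $\varphi$ and in $\psi$, until all heights lie in $\{-1,0,1\}$.

In each tree, the vertices of even depth now have a common colour $c$ in the first colouring, and a common colour $c'$ in the second. Give the vertices of odd depth a colour outside $\{c,c'\}$. Then give the vertices of even depth the colour $c'$, and finally give the vertices of odd depth their target colours. This takes at most $2n$ steps.
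\end{proof}

A greedy colouring of such an instance uses at most two colours by Remark~\ref{rem:greedy}(i), so its heights lie in $\{-1,0,1\}$.

The next lemma combines the heavy path decomposition of Sleator and Tarjan~\cite{ST} with the classical pairing argument for the discrepancy of two permutations. A \emph{root path} of a rooted forest is a path that starts at a root.

\begin{lemma}\label{lem:signs}
Given two rooted forests on the same set of $N\ge1$ nodes, one can give each node a sign $\pm1$ so that the sum along every root path of either forest has absolute value at most $1+\log_2N$.
\end{lemma}

\begin{proof}
In each forest, join every non-leaf node to one of its children with the largest subtree. This partitions the forest into descending paths, called heavy. Along any other edge, the size of the subtree is at least halved. So a root path is a disjoint union of at most $1+\log_2N$ initial segments of heavy paths.

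On each heavy path, match the first node with the second, the third with the fourth, and so on. We get one matching for each forest. The union of two matchings is bipartite, so we can choose the signs so that matched nodes have opposite signs. Every initial segment of a heavy path then has sum $-1$, $0$ or $1$.
\end{proof}

\begin{lemma}\label{lem:convert}
In a $1$-feasible instance with four colours and at most $n$ vertices, the greedy colourings $\gamma,\gamma'$ for any two preference orders are at distance $O(n\log n)$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the first colours of the two orders, and put $K=\gamma^{-1}(x)$ and $K'=\gamma'^{-1}(y)$. Let $F$ be the instance obtained by deleting $K$ and $x$, and $F'$ the one obtained by deleting $K'$ and $y$. By Remark~\ref{rem:greedy}(ii), both are $1$-feasible with three colours, and $\gamma|_F$ and $\gamma'|_{F'}$ are greedy. A vertex lies in $K$ if and only if its list contains $x$ and it has no parent in $K$. So if $x=y$, then $K=K'$ and Lemma~\ref{lem:height} gives $\dist(\gamma,\gamma')\le3n$.

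Assume that $x\ne y$, and call the other two colours $1$ and $2$. Let $H=G-(K\cup K')$. Each component $Q$ of $H$ is a subtree of both $F$ and $F'$. Let $v_Q$ be its first vertex. Every other vertex of $Q$ has a parent in $Q$, so its list contains $1$ and $2$. The list of $v_Q$ contains at least one of these colours. Call $Q$ \emph{free} if this list contains both, which is the case whenever $v_Q$ has a parent in $F$ or in~$F'$.

Given a sign $\sigma(Q)$ for each free component, we colour $H$ with $1$ and $2$ as follows. If $Q$ is free, then $v_Q$ gets $1$ when $\sigma(Q)=1$ and $2$ when $\sigma(Q)=-1$. Otherwise $v_Q$ gets the one available colour. This determines the colouring of $Q$. Extend it to a colouring $\chi$ of $G$ by giving $x$ to $K$ and $y$ to $K'\setminus K$. Extend it also to a colouring $\chi'$ by giving $y$ to $K'$ and $x$ to $K\setminus K'$. These two colourings differ only on the independent set $K\cap K'$, so $\dist(\chi,\chi')\le n$.

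We now compute the heights of $\chi|_F$, identifying $y$ with $0\in\mathbb Z_3$. Consider the root path of $F$ that ends at a vertex $v$. Removing the vertices coloured $y$ cuts it into segments, each contained in a component of $H$. Consider a segment that lies between two vertices of the path coloured $y$, and let $Q$ be its component. The segment starts at $v_Q$, and $Q$ is free. Between the two vertices coloured $y$, the height changes by $0$ if the segment has an odd number of vertices, and by $3\sigma(Q)$ if it has an even number. In the even case we say that $Q$ \emph{counts for} $v$. The height changes by at most $2$ up to the first vertex coloured $y$, and by at most $2$ after the last one. If there is no such vertex, it changes by at most $1$. Therefore
\[
|h_{\chi|_F}(v)|\le4+3\,\Bigl|\sum_{Q\text{ counts for }v}\sigma(Q)\Bigr|.
\]

Define a rooted forest $T$ on the free components: the parent of $Q$ is the last component that counts for $v_Q$, if there is one. If $Q$ is the last component that counts for $v$, then the components that count for $v$ are $Q$ and those that count for $v_Q$. By induction, they form a root path of $T$. In the same way, $\chi'|_{F'}$ gives a rooted forest $T'$ on the free components. Neither forest depends on the signs.

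Choose the signs by applying Lemma~\ref{lem:signs} to $T$ and $T'$. All heights of $\chi|_F$ and of $\chi'|_{F'}$ are then $O(\log n)$. Lemma~\ref{lem:height}, applied in $F$ and in $F'$, shows that $\dist(\gamma,\chi)$ and $\dist(\chi',\gamma')$ are $O(n\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Let $v_1,\dots,v_n$ be the vertex order and let $\alpha$ be a colouring. Say that a colouring is \emph{at stage $i$} if it agrees with $\alpha$ on $v_1,\dots,v_i$ and, for some preference order, is greedy at all later vertices. Then $\alpha$ is at stage $n$.

Given a colouring at stage $i\ge1$, freeze $v_1,\dots,v_i$. By Lemma~\ref{lem:convert}, in $O(n\log n)$ steps we reach the greedy colouring of the remaining instance for an order that starts with $\alpha(v_i)$. For this order the new colouring is also greedy at $v_i$, so it is at stage $i-1$. Hence $\alpha$ is at distance $O(n^2\log n)$ from a greedy colouring of the whole instance. One more application of Lemma~\ref{lem:convert} joins any two of these.
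\end{proof}

\section{Graphs of small maximum degree}\label{sec:degree}

We finally prove Theorem~\ref{thm:degree}. In Section~\ref{sec:main}, the induction was applied to the instances given by Lemma~\ref{lem:cut}, so each level of the induction used up one extra colour. Here Lemma~\ref{lem:cut} only serves to define intermediate colourings. The induction is always applied in a region where nothing has been lost. For this we need a local statement.

Let $B^r(Y)$ be the set of vertices at distance at most $r$ from $Y$ in the undirected graph $G$. If the maximum degree is at most $\Delta$, where $\Delta\ge2$, then $|B^r(Y)|\le\Delta^{r+1}|Y|$. Given a preference order, a colouring $\varphi$ is \emph{good} on a set $U$ if, at every vertex of $U$, the instance is $2$-feasible and $\varphi$ is greedy. Whether $\varphi$ is good at $v$ depends only on the colours of $v$ and its parents. Freezing an initial segment of the vertex order preserves goodness, by Remark~\ref{rem:freeze}, and can only make balls smaller.

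\begin{theorem}\label{thm:local}
For all $q\ge1$ and $\eps>0$ there is an integer $R\ge1$ with the following property. Consider an instance with $q$ colours and maximum degree at most $\Delta$, where $\Delta\ge2$. Let $\alpha$ and $\beta$ be colourings that agree outside a set $Y$, and suppose that $\beta$ is good on $B^R(Y)$ for some preference order. Then $\dist(\alpha,\beta)\le\Delta^R|Y|^{1+\eps}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
With all lists equal to $[k]$, the instance is $2$-feasible. Apply Theorem~\ref{thm:local} with $Y=V$ and with the greedy colouring as $\beta$. Every colouring is then at distance at most $\Delta^Rn^{1+\eps}$ from $\beta$.
\end{proof}

We prove Theorem~\ref{thm:local} by induction on $q$. If $q\le2$, then no vertex is $2$-feasible, so $Y$ is empty. From now on, fix $q\ge3$ and $\eps>0$, and let $R_0$ be the constant for $q-1$ and $\eps/2$. We write $x\lesssim y$ if $x\le\Delta^c y$ for a constant $c$ that depends only on $q$ and $\eps$. The three claims below hold for all instances with palette $[q]$ and maximum degree at most $\Delta$. As before, the preference order is the natural one unless stated otherwise.

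\begin{claim}\label{clm:first}
Let $\varphi$ and $\psi$ agree outside $Y$. Suppose that $\psi$ is good on $B^{R_0}(Y)$ for a preference order with first colour $c$, and that $\varphi^{-1}(c)\subseteq\psi^{-1}(c)$. Then $\dist(\varphi,\psi)\lesssim|Y|^{1+\eps/2}$.
\end{claim}

\begin{proof}
Let $K=\psi^{-1}(c)$. Starting from $\varphi$, give colour $c$ to all of $K$. This takes at most $|Y|$ steps, which are valid because $K$ is independent and contains $\varphi^{-1}(c)$. Now delete $K$ and $c$. By Remark~\ref{rem:greedy}(ii), $\psi$ remains good on $B^{R_0}(Y)\setminus K$, so the induction hypothesis applies to $Y\setminus K$.
\end{proof}

The next claim is a local version of Lemma~\ref{lem:exchange}. To prove it, we first install a greedy colouring for the \emph{reversed} preference order on an annulus around $Y$. We can then apply Claim~\ref{clm:first} inside the annulus with $c=q$.

\begin{claim}\label{clm:exchange}
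Let $R_1=3R_0+8q+1$. Let $\varphi$ and $\psi$ agree outside $Y$ and avoid the colour $q$ on $Y$. Suppose that the instance is $2$-feasible on $Y$ and that $\varphi$ is good on $B^{R_1}(Y)\setminus Y$. Then $\dist(\varphi,\psi)\lesssim|Y|^{1+\eps/2}$.
\end{claim}

\begin{proof}
Let $B=B^{R_1}(Y)$, and let $s(v)$ be the distance from $Y$ to $v$. Both $\varphi$ and $\psi$ avoid $q$ on $B$, and both are good at every $v$ with $2\le s(v)\le R_1$. Let $\gamma$ be the greedy colouring of $G[B]$, with the original lists, for the reversed order $q,q-1,\dots,1$. It avoids the colour $1$ by Remark~\ref{rem:greedy}(i).

Put
\[
s_1=R_0+1,\qquad s_2=s_1+4q,\qquad s_3=s_2+R_0,\qquad s_4=s_3+4q=R_1-R_0,
\]
and define
\[
\mu(v)=\begin{cases}
2q&\text{if }s(v)\le s_1\text{ or }s(v)\ge s_4,\\
2q-(s(v)-s_1)&\text{if }s_1\le s(v)\le s_2,\\
-2q&\text{if }s_2\le s(v)\le s_3,\\
-2q+(s(v)-s_3)&\text{if }s_3\le s(v)\le s_4.
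\end{cases}
\]
The values of $\mu$ at adjacent vertices differ by at most $1$. Call $v$ a \emph{$\varphi$-vertex} if $\mu(v)\ge2\varphi(v)$, a \emph{$\gamma$-vertex} if $v\in B$ and $-\mu(v)\ge2(q+1-\gamma(v))$, and \emph{undecided} otherwise. Vertices with $\mu=2q$ are $\varphi$-vertices, and vertices with $\mu=-2q$ are $\gamma$-vertices. All $\varphi$-vertices have $\mu\ge2$ and all $\gamma$-vertices have $\mu\le-2$, so no edge joins the two kinds.

We construct a colouring $\chi$. The $\varphi$-vertices keep their colour in $\varphi$, and the $\gamma$-vertices get their colour in $\gamma$. We then colour the undecided vertices in the vertex order, without using $1$ or $q$. To see that this is possible, consider an undecided vertex $v$ with $\mu(v)\ge0$. Its children that are already coloured are $\varphi$-vertices. Apply Lemma~\ref{lem:cut} to $\varphi$ with $\rho=\mu$, and put $c=\max\{1,\lceil\mu(v)/2\rceil\}$. By (i), these children have colours at most $c$. By (ii), every colour of $L(v)$ smaller than $c$ already appears on a parent of $v$. So every forbidden colour of $L(v)$ is $c$, $q$, or the colour of a parent. Since $|L(v)|\ge|P(v)|+3$, a colour remains. If $\mu(v)<0$, the same argument applies in $G[B]$ to $\gamma$, $-\mu$ and the reversed order.

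The colouring $\chi$ agrees with $\varphi$ outside $Y_1=\{v:s_1<s(v)<s_4\}$, and $\chi^{-1}(1)\subseteq\varphi^{-1}(1)$. Let $\chi'$ agree with $\psi$ on $Y$ and with $\chi$ elsewhere. It is proper, as it agrees with $\psi$ on $B^1(Y)$. It also agrees with $\psi$ outside $Y_1$, and $\chi'^{-1}(1)\subseteq\psi^{-1}(1)$. Every $v\in B^{R_0}(Y_1)$ has $2\le s(v)\le R_1$. So Claim~\ref{clm:first} with $c=1$ shows that $\dist(\chi,\varphi)$ and $\dist(\chi',\psi)$ are $\lesssim|B|^{1+\eps/2}$.

Let $\omega$ agree with $\gamma$ on $Y_2=\{v:s(v)<s_2\}$ and with $\chi$ elsewhere. Then $\omega$ agrees with $\gamma$ on all of $B^{s_3}(Y)$. Hence it is proper, and it is good for the reversed order on $B^{s_3-1}(Y)\supseteq B^{R_0}(Y_2)$. Both $\chi$ and $\chi'$ agree with $\omega$ outside $Y_2$, and inside $Y_2$ they use the colour $q$ only on $\gamma$-vertices. So Claim~\ref{clm:first} with $c=q$ shows that $\dist(\chi,\omega)$ and $\dist(\chi',\omega)$ are $\lesssim|B|^{1+\eps/2}$.

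Since $|B|\lesssim|Y|$, the chain $\varphi,\chi,\omega,\chi',\psi$ proves the claim.
\end{proof}

We can now remove the colour $q$ block by block, as in Lemma~\ref{lem:block}. For the rest of this section, put $\ell=\lceil2/\eps\rceil$ and $r_i=(i+1)(2q+R_1)$ for $-1\le i\le\ell$.

\begin{claim}\label{clm:block}
Let $t\ge1$ be an integer, let $0\le i\le\ell$, and let $X$ be a set with $1\le|X|\le t^i$. Suppose that the instance is $2$-feasible on $X$ and that $\varphi$ is good on $B^{r_i}(X)\setminus X$. Then there is a colouring $\varphi'$ that avoids $q$ on $B^{r_i}(X)$, agrees with $\varphi$ elsewhere, and satisfies $\dist(\varphi,\varphi')\lesssim t|X|^{1+\eps/2}$.
\end{claim}

\begin{proof}
We use induction on $i$. The implicit constant increases with $i$, which is harmless since $i\le\ell$.

Let $r=r_{i-1}$, and apply Lemma~\ref{lem:cut} with $\rho(v)$ equal to the distance from $X$ to $v$ minus $r$. We obtain a set $Z\supseteq B^{r+1}(X)$ such that $I(Z,\varphi)$ is $1$-feasible. The set $Y=B^{r+2q}(X)$ contains $Z$ and all its neighbours, and $B^{R_1}(Y)=B^{r_i}(X)$.

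For $x\in X$, let $Z_x$ be the set of vertices of $Z$ from $x$ onwards, and let $\varphi_x$ be the greedy colouring of the $1$-feasible instance $I(Z_x,\varphi)$. It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It avoids $q$ on $B^{r_i}(X)$, except possibly at the vertices of $X$ before $x$. This follows from Remark~\ref{rem:greedy}(i), applied to $\varphi_x$ on $Z_x$ and to $\varphi$ elsewhere.
\item It is good on $B^r(X)$, except possibly at the vertices of $X$ before $x$. Indeed, a vertex of $B^r(X)$ from $x$ onwards has all its children in $Z_x$, so Remark~\ref{rem:freeze} applies, and before $x$ nothing has changed.
\item It is good on $B^{r_i}(X)\setminus Y$, since these vertices and their parents have not changed.
\end{enumerate}
We take $\varphi'=\varphi_x$, where $x$ is the first vertex of $X$. By (a), it only remains to bound the distance.

Suppose that $i=0$, so that $X=\{x\}$. If $\varphi(x)\ne q$, then Claim~\ref{clm:exchange} applies to $\varphi$, $\varphi_x$ and $Y$. If $\varphi(x)=q$, let $\psi$ be obtained from $\varphi_x$ by recolouring $x$ with $q$. It is proper by (a). Freeze $x$ and all earlier vertices, and apply Claim~\ref{clm:exchange} to $\varphi$, $\psi$ and what remains of $Y$. In both cases $\dist(\varphi,\varphi_x)\lesssim1$.

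Suppose that $i\ge1$. Partition $X$ into non-empty sets $X_1,\dots,X_p$ of size at most $t^{i-1}$, with $p\le t$, so that all vertices of $X_j$ precede those of $X_{j+1}$. Let $x_j$ be the first vertex of $X_j$, and put $\varphi_j=\varphi_{x_j}$ and $\varphi_{p+1}=\varphi$. To go from $\varphi_{j+1}$ to $\varphi_j$, we work in the instance $I_j$ obtained by freezing all vertices before $x_j$ with their colours in $\varphi$.

Let $U$ be the ball of radius $r$ around $X_j$ in $I_j$. Then $U\subseteq B^r(X)$. The colouring $\varphi_{j+1}$ is good on $U\setminus X_j$, by (b) if $j<p$ and by hypothesis if $j=p$. By induction, in $\lesssim t|X_j|^{1+\eps/2}$ steps we reach a colouring $\psi$ that avoids $q$ on $U$ and agrees with $\varphi_{j+1}$ elsewhere.

Let $Y_j$ be the set of vertices of $Y$ from $x_j$ onwards. The colouring $\varphi_{j+1}$ avoids $q$ on $Y_j\setminus X_j$, again by (a) or by hypothesis. So $\psi$ avoids $q$ on $Y_j$, and so does $\varphi_j$ by (a). These two colourings agree outside $Y_j$. By (c), Claim~\ref{clm:exchange} applies in $I_j$ and gives $\dist(\varphi_j,\psi)\lesssim|Y|^{1+\eps/2}\lesssim|X|^{1+\eps/2}$. Summing over $j$, we obtain
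\[
\dist(\varphi,\varphi')\lesssim t\sum_j|X_j|^{1+\eps/2}+p\,|X|^{1+\eps/2}\lesssim t|X|^{1+\eps/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $Y$ is non-empty and, after renaming the colours, that the preference order is the natural one. Let $R\ge1+r_\ell+R_1$. Put $X=B^1(Y)$ and $t=\lceil|X|^{1/\ell}\rceil\le2|X|^{\eps/2}$. Outside $X$, the colourings $\alpha$ and $\beta$ agree on each vertex and on its parents. So $\alpha$ is good on $B^{r_\ell}(X)\setminus X$.

By Claim~\ref{clm:block} with $i=\ell$, in $\lesssim|X|^{1+\eps}$ steps we can transform $\alpha$ into a colouring $\alpha'$ that avoids $q$ on $Y'=B^{r_\ell}(X)$ and agrees with $\beta$ elsewhere. The colouring $\beta$ is good on $B^{R_1}(Y')$, and in particular avoids $q$ on $Y'$. So $\dist(\beta,\alpha')\lesssim|Y'|^{1+\eps/2}$ by Claim~\ref{clm:exchange}. Since $|X|\le|Y'|\lesssim|Y|$, we get $\dist(\alpha,\beta)\le\Delta^c|Y|^{1+\eps}$, where $c$ depends only on $q$ and $\eps$. Taking $R\ge c$ completes the induction.
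\end{proof}

\end{document}
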